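\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\widehat{G}}

\title{Constant-Hop Spanners for String Graphs and Fat Objects,\\ with Linear Size and a Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At SoCG 2023, Chan and Huang showed that every $n$-vertex string graph has a $\frac34(5^k-1)$-hop spanner of size $O(n\alpha_k(n))$ for each $k\ge2$, where $\alpha_k$ is the $k$-th inverse Ackermann function. They also gave a similar trade-off for fat objects in $\R^d$. Their construction for strings is a double recursion built on a separator theorem. Later results on the coarse geometry of string graphs imply linear size, with a large or unspecified constant number of hops.

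We give a one-page proof that every string graph has a $17$-hop spanner with at most $649n$ edges. This implies Chan and Huang's theorem for all $k$ at once. The proof has no recursion: it uses two rounds of breadth-first search and the nonplanarity of $K_{3,3}$. By a separate elementary argument, we obtain $5$-hop spanners of linear size for fat objects in any fixed dimension.
\end{abstract}

\section{Introduction}

A \emph{spanner} is a sparse subgraph that approximates the distances of a graph. For unweighted graphs, it is enough to control the distance between adjacent vertices. We call a subgraph $\GG$ of $G$ a \emph{$t$-hop spanner} if the ends of every edge of $G$ are at distance at most $t$ in $\GG$. Its \emph{hop stretch} is $t$, and its \emph{size} is its number of edges.

Dense graphs of high girth show that constant hop stretch can force size $n^{1+\Omega(1)}$. One can do much better in \emph{intersection graphs}, where the vertices are $n$ geometric objects and the edges are the intersecting pairs. When the objects are arbitrary curves in the plane, these are the \emph{string graphs}.

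\paragraph*{Previous results.}
Conroy and T\'oth~\cite{CT} found $3$-hop spanners of near-linear size for disks and for axis-aligned rectangles, and asked whether some constant hop stretch permits linear size. Chan and Huang~\cite{CH} came within an inverse Ackermann factor, for far more general objects. They proved the existence of:
\begin{itemize}
\item $\frac34(5^k-1)$-hop spanners of size $O(n\alpha_k(n))$ for string graphs, for every $k\ge2$;
\item $O(3^k)$-hop spanners of size $O_{d,k,c}(n\alpha_k(n))$ for $c$-fat objects in $\R^d$, for every $k\ge1$. Here the hop stretch is $3$ for $k=1$, and exceeds $10$ for $k\ge2$.
\end{itemize}
As usual, $\alpha_1(n)=\log n$, $\alpha_2(n)=\log^*n$, and so on, and the constant in an $O$ may depend on its subscripts.

Linear size can now be deduced from several more general theorems. Davies~\cite{Davies} and, independently, Chang, Conroy, Tan, and Zheng~\cite{CCTZ} proved that distances in a string graph are approximated within a constant factor by distances in a planar graph. The shortest earlier route we know of uses the theorem of Abrishami et al.~\cite[Theorem~1.3]{ABD} that region intersection graphs over $K_h$-minor-free graphs, which include string graphs, have bounded asymptotic dimension. (See~\cite{HIMW} for excluded induced and fat minors, and~\cite{DN} for fat convex objects.) That theorem supplies a partition into sets of bounded diameter such that each vertex has neighbors in only $O(1)$ of the sets, and a linear-size spanner follows easily.

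\paragraph*{Main question.}
Chan and Huang's proof needs a separator theorem for string graphs, a multi-part version of it, and two nested recursions. The later theorems describe the metric at every scale, which is much more than a spanner requires. Moreover, as stated, they do not give the $18$ hops of the case $k=2$. Is there a short argument from first principles that gives the whole trade-off?

\paragraph*{Main new results.}
We give such an argument. It yields:
\begin{itemize}
\item $17$-hop spanners of size $O(n)$ for string graphs.
\end{itemize}
Since $\frac34(5^k-1)\ge18$ for $k\ge2$, this one spanner meets Chan and Huang's bounds for every $k$. For fat objects, we obtain:
\begin{itemize}
\item $5$-hop spanners of size $O_{d,c}(n)$ for $c$-fat objects in $\R^d$.
\end{itemize}
This covers their second trade-off for all $k\ge2$, and we include a few lines for $k=1$. Table~\ref{tbl} compares the bounds. We do not revisit the other small-stretch constructions of~\cite{CH}.

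\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
 & hop stretch & size & source\\\hline
String graphs & $\frac34(5^k-1)$, $k\ge2$ & $O(n\alpha_k(n))$ & \cite{CH}\\
 & $O(1)$ & $O(n)$ & implied by \cite{ABD,CCTZ,Davies}\\
 & $17$ & $649n$ & Theorem~\ref{thm:string}\\\hline
Fat objects in $\R^d$ & $O(3^k)$ & $O_{d,k,c}(n\alpha_k(n))$ & \cite{CH}\\
 & $5$ & $O_{d,c}(n)$ & Theorem~\ref{thm:fat}\\\hline
\end{tabular}
\caption{Earlier and new bounds for constant-hop spanners.}
\label{tbl}
\end{table}

\paragraph*{Techniques.}
For string graphs (Section~\ref{sec:string}), we give each vertex $O(1)$ \emph{landmarks}, so that the two ends of every edge share a nearby landmark. A first breadth-first search (BFS) produces a connected set $R$ close to the strings under consideration. A second BFS, run outside $R$, produces two more connected sets $A$ and $C$. Each string that needs a landmark lies near a small \emph{tripod} reaching all of $R$, $A$, and $C$. Three disjoint tripods would give a $K_{3,3}$ minor, so a maximal disjoint family has at most two. Their members are the landmarks.

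Iterating BFS to expose a minor is the idea of Klein, Plotkin, and Rao~\cite{KPR}, which Lee~\cite{Lee} carried over to region intersection graphs. Fujiwara and Papasoglu~\cite{FP} showed that two rounds suffice for planar metrics, since an annulus contains no fat theta curve; Bonamy et al.~\cite{BBE} developed this further. Our tripods play the role of the three arcs of such a curve. BFS layers of string graphs also appear in the work of Chudnovsky, Scott, and Seymour~\cite{CSS} on coloring, and cutting strings along a set is called \emph{shattering} in~\cite{CCTZ}. Our contribution is to reduce these ideas to a single packing argument. It needs no partition, coloring, or induction, and it loses few enough hops to give the case $k=2$.

For fat objects (Section~\ref{sec:fat}), we use Chan's shifted quadtrees~\cite{Chan}, as did~\cite{CH}, but regard them as tree decompositions whose bags are unions of $O(1)$ cliques. We then form clusters of radius $2$ so that each bag meets $O(1)$ clusters. The induction resembles the treatment of bounded treewidth in~\cite{BBE}. Similar clusterings, with radius depending on the number of cliques, were given by Nguyen, Scott, and Seymour~\cite{NSS} and by Hickingbotham~\cite{Hick}. Chudnovsky et al.~\cite{CCEL} obtained clusters of radius $4$ with a sparse quotient in all $K_{t,t}$-induced-minor-free graphs, using heavier tools.

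None of the cited results is used in our proofs.

\section{String Graphs}\label{sec:string}

We use the standard discrete model of strings (see, e.g.,~\cite{Lee}). There is a finite planar graph $\Gamma$, whose vertices we call \emph{points}. A \emph{region} is a nonempty set of points inducing a connected subgraph of $\Gamma$. Every string is a region, and two strings are adjacent when they share a point.\footnote{To pass from curves to this model, pick a common point for each intersecting pair. Thicken the curves slightly, keeping disjoint ones disjoint, and replace each by a polygonal curve that stays in its thickening and visits its chosen points. Let $\Gamma$ be the arrangement of these polygonal curves.} Two disjoint sets of points \emph{touch} if an edge of $\Gamma$ joins them.

\begin{observation}\label{obs}
\mbox{}
\begin{enumerate}
\item[(i)] If a region $X$ intersects a set $Y$, then every component of $X\setminus Y$ touches $Y$.
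\item[(ii)] Let $R,A,C$ be pairwise disjoint regions. There are no three pairwise disjoint regions that each avoid $R\cup A\cup C$ and touch all of $R,A,C$.
\end{enumerate}
\end{observation}
\begin{proof}
Part (i) holds because $X$ is connected. In (ii), contracting the six regions would give a $K_{3,3}$ minor of $\Gamma$.
\end{proof}

We first find landmarks for regions that lie close to one connected set, and then apply this to each layer of a BFS.

\subsection{Landmarks near a Connected Set}

\begin{lemma}[Landmarks]\label{lem:landmarks}
Let $R$ be a region, and let $H$ be the intersection graph of a finite family of regions disjoint from $R$. Suppose that every vertex of $H$ is within distance $2$ of a vertex that touches $R$. Then each vertex of $H$ can be given a list of at most $36$ vertices, its \emph{landmarks}, so that the two ends of every edge have a common landmark within distance $8$ of one of them.
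\end{lemma}

\begin{proof}
We may assume that $H$ is connected. Fix a BFS tree of $H$. Note that two vertices whose depths differ by at least $2$ are disjoint as regions.

Consider an integer $j\ge0$ and a component $\mathcal C$ of the subgraph induced by the vertices of depth at least $j$. We will find a set $Z$ of at most $18$ vertices such that
\begin{equation}\label{eq:cover}
\text{every depth-$j$ vertex of $\mathcal C$ is within distance $8$ of $Z$ in $H$.}
\end{equation}
This suffices. For every such pair $(j,\mathcal C)$, add $Z$ to the lists of the vertices of $\mathcal C$ that have depth $j$ or $j+1$. Each vertex receives at most two sets. If the shallower end of an edge has depth $j$, then both ends lie in the same $\mathcal C$ and receive the same $Z$, and \eqref{eq:cover} applies.

If $j\le8$, let $Z$ consist of the root. Otherwise, let $A$ be the union of the regions of depth at most $j-8$, and let $C$ be the union of the regions in $\mathcal C$. Then $R,A,C$ are pairwise disjoint regions.

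For a vertex $u\in\mathcal C$ of depth $j$, write $u_s$ for its ancestor of depth $j-s$. Choose a \emph{leg}: a path of at most two edges in $H$ from $u_4$ to a vertex that touches $R$. The \emph{tripod} of $u$ consists of $u_1,\dots,u_7$ and the leg (see Figure~\ref{fig}). It has at most $9$ vertices, all within distance $7$ of $u$. Let $Y(u)$ be the union of their regions.

The vertices of the leg have depths between $j-6$ and $j-2$, so the leg avoids $A\cup C$. Let $D(u)$ be the component of $Y(u)\setminus(A\cup C)$ that contains the leg. It avoids $R\cup A\cup C$, and it touches all three:
\begin{itemize}
\item It touches $R$, because the leg does.
\item The region $u_4\cup\dots\cup u_7$ avoids $C$, and intersects $A$ because $u_7$ intersects $u_8$. By Observation~\ref{obs}(i), its component outside $A$ that contains $u_4$ touches $A$. This component lies in $D(u)$.
\item The region $u_1\cup\dots\cup u_4$ avoids $A$, and intersects $C$ because $u_1$ intersects $u$. In the same way, $D(u)$ touches $C$.
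\end{itemize}

Take a maximal family of these tripods whose sets $Y(u)$ are pairwise disjoint, and let $Z$ be the set of their vertices. By Observation~\ref{obs}(ii), the family has at most two tripods, so $|Z|\le18$. By maximality, for every depth-$j$ vertex $u\in\mathcal C$, some vertex of its tripod shares a point with a vertex of $Z$. Hence $u$ is within distance $7+1$ of $Z$, proving \eqref{eq:cover}.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1.1cm,y=0.7cm,dot/.style={circle,fill,inner sep=1.5pt}]
\draw[rounded corners,fill=gray!15] (-1.3,-0.5) rectangle (0.35,1);
\draw[rounded corners,fill=gray!15] (7.65,-0.5) rectangle (9.3,1);
\draw[rounded corners,fill=gray!15] (-1.3,-3.4) rectangle (9.3,-2.6);
\node at (-0.85,0.25) {$A$};
\node at (8.85,0.25) {$C$};
\node at (4,-3) {$R$};
\draw (0,0)--(8,0);
\draw[very thick] (1,0)--(7,0);
\draw[very thick] (4,0)--(4,-2);
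\draw[dashed] (4,-2)--(4,-2.6);
\foreach \s in {1,...,8} {\node[dot,label=above:{$u_{\s}$}] at ({8-\s},0) {};}
\node[dot,label=above:{$u$}] at (8,0) {};
\node[dot] at (4,-1) {};
\node[dot] at (4,-2) {};
\node at (4.5,-1.4) {leg};
\end{tikzpicture}
\caption{The tripod of $u$, in bold. Each dot is a region. Solid lines indicate intersection, and the dashed line indicates touching.}
\label{fig}
\end{figure}

\subsection{17-Hop Spanner with $O(n)$ Size}

Let $G$ be a string graph with $n$ vertices. We may assume that it is connected.

\begin{center}
{\bf Construction for String Graphs}
\end{center}
\begin{enumerate}
\item Add a BFS tree of $G$ to $\GG$. Let $L_0,L_1,\dots$ be its layers.

\item For each $i\ge2$, let the region $R_i$ be the union of the strings in $L_0\cup\dots\cup L_{i-2}$. Let $H_i$ be the intersection graph of the strings in $L_i\cup L_{i+1}$ together with the \emph{fragments}, meaning the components of $w\setminus R_i$ for all $w\in L_{i-1}$. Apply Lemma~\ref{lem:landmarks} to $R_i$ and $H_i$.

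\item For a vertex $z$ of $H_i$, let $\bar z$ be the string it comes from. For each $i\ge2$, each $v\in L_i\cup L_{i+1}$, and each landmark $z$ of $v$ in $H_i$, add a shortest path of $G$ from $v$ to $\bar z$ to $\GG$, provided that it has at most $9$ edges.
\end{enumerate}

The lemma does apply in step~2. All vertices of $H_i$ avoid $R_i$. Each string of $L_{i-1}$ intersects $R_i$, so each fragment touches $R_i$ by Observation~\ref{obs}(i). A string of $L_i$ shares a point with its parent, and this point lies outside $R_i$, hence in a fragment. A string of $L_{i+1}$ intersects a string of $L_i$.

\paragraph*{Hop stretch.}
Consider an edge $uv$ of $G$ with $u\in L_i$ and $v\in L_i\cup L_{i+1}$. If $i\le1$, the BFS tree joins $u$ and $v$ in at most $3$ hops. Otherwise $uv$ is an edge of $H_i$, so its ends have a common landmark $z$ within distance $8$ of one end and $9$ of the other. Adjacent vertices of $H_i$ come from equal or adjacent strings, so the same bounds hold for $\bar z$ in $G$. Step~3 therefore adds both paths, and together they have at most $17$ edges.

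\paragraph*{Sparsity.}
Step~1 adds fewer than $n$ edges. In step~3, each string serves as $v$ for at most two values of $i$, each time adding at most $36$ paths of at most $9$ edges. The number of fragments is irrelevant. The total is at most $n+2\cdot36\cdot9\,n=649n$.

\begin{theorem}\label{thm:string}
Every $n$-vertex string graph has a $17$-hop spanner with at most $649n$ edges. In particular, it has a $\frac34(5^k-1)$-hop spanner of size $O(n\alpha_k(n))$ for every $k\ge2$, with a constant independent of $k$.
\end{theorem}

\paragraph*{Remark.}
Planarity enters only through Observation~\ref{obs}(ii). If $\Gamma$ merely has no $K_{3,h}$ minor, for some $h\ge3$, a disjoint family has at most $h-1$ tripods, and we get a $17$-hop spanner of size $O(hn)$. Thus curves on any fixed surface have linear-size spanners with the same hop stretch.

\section{Fat Objects in $\R^d$}\label{sec:fat}

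We keep the notion of fatness used in~\cite{Chan,CH}. Hypercubes are axis-aligned. An object $v$ is a bounded set whose smallest enclosing hypercube has side length $\ell(v)>0$.

\begin{definition}
A family of objects is \emph{$c$-fat} if, for each hypercube $\gamma$ of any side length $\ell$, the objects $v$ that intersect $\gamma$ and have $\ell(v)\ge\ell$ can be pierced by $c$ points.
\end{definition}

\begin{definition}
Let $T$ be a finite rooted forest, and assign a nonempty subtree $T_v$ to each vertex $v$ of a graph $G$. Write $\mathrm{top}(v)$ for the highest node of $T_v$. The \emph{bag} of a node $s$ is $B(s)=\{v: s\in T_v\}$. The assignment is a \emph{$q$-clique decomposition} if adjacent vertices have intersecting subtrees and each bag is a union of at most $q$ cliques.
\end{definition}

The highest common node of two intersecting subtrees is the top of one of them. So the ends of any edge can be named $u,v$ in such a way that $u\in B(\mathrm{top}(v))$.

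\begin{lemma}[Shifted quadtrees]\label{lem:shift}
The intersection graph of a finite $c$-fat family in $\R^d$ is the union of $3^d$ induced subgraphs, each having a $(12^dc)$-clique decomposition.
\end{lemma}
\begin{proof}
For a \emph{shift} $a\in\{0,1,2\}^d$ and $j\in\Z$, the \emph{cells} of level $j$ are the sets $4^j(a/3+z+[0,1)^d)$ with $z\in\Z^d$. Since $4\equiv1\pmod3$, each cell lies in a cell of the next level with the same shift. The \emph{level} of an object $v$ is the least $j$ with $4^j>3\ell(v)$; for this $j$ we have $\ell(v)\ge4^j/12$. Call $v$ \emph{aligned} for $a$ if it lies in a single cell of its own level.

In the $i$-th coordinate, the cell boundaries of level $j$ are at multiples of $4^j/3$, and each multiple belongs to exactly one choice of $a_i$. An object of level $j$ spans at most one multiple, so it rules out at most one choice. Hence any two objects are both aligned for some shift, and the $3^d$ subgraphs induced by the aligned objects cover the graph.

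Fix a shift and consider only its aligned objects. Let $T$ be the containment forest of the cells that intersect an object and have level between the smallest and largest level of an object. Let $T_v$ consist of those cells that intersect $v$ and have level at most that of $v$. Since $v$ is aligned, this is a subtree. The subtrees of two intersecting objects share the lowest cell containing a common point. Finally, the bag of a level-$j$ cell consists of objects that intersect it and have side length at least $4^j/12$. Covering the cell by $12^d$ hypercubes of that side length shows that $12^dc$ points pierce the bag. The objects through one point form a clique.
\end{proof}

It therefore suffices to build spanners for an $n$-vertex graph $G$ with a $q$-clique decomposition, where $q=12^dc$, and to take the union of $3^d$ such spanners.

\subsection{3-Hop Spanner with $O(n\log n)$ Size}

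The case $k=1$ is Chan and Huang's centroid argument, which we recall for completeness. Choose a node $s$ such that each component of $T-s$ contains the tops of at most $n/2$ vertices. For each of the cliques covering $B(s)$, keep a spanning star, and keep one edge into the clique from every outside vertex that has a neighbor in it. These at most $qn$ edges give $3$ hops for every edge with an end in $B(s)$. Each remaining vertex has its subtree inside one component of $T-s$, and adjacent ones use the same component. Recursing on the components gives size $O(qn\log n)$.

\begin{theorem}[Chan and Huang~\cite{CH}]
Every intersection graph of $n$ $c$-fat objects in $\R^d$ has a $3$-hop spanner of size $O_{d,c}(n\log n)$.
\end{theorem}

\subsection{5-Hop Spanner with $O(n)$ Size}

Let $f(0)=0$ and $f(q)=2(q+f(q-1))$, so that $f(q)=2^{q+2}-2q-4$.

\begin{lemma}[Clustering]\label{lem:cluster}
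Given a $q$-clique decomposition of $G$, the vertices can be partitioned into \emph{clusters}, each contained in a ball of radius $2$ in $G$, so that every bag meets at most $f(q)$ clusters.
\end{lemma}
\begin{proof}
We use induction on $q$. For $q=0$ there are no vertices.

Going down $T$, \emph{mark} each root, and mark any other node whose bag is disjoint from the bag of its nearest marked proper ancestor. For a marked node $t$, let $T^t$ be the subtree of nodes whose nearest marked ancestor, possibly the node itself, is $t$. Let $V_t$ be the set of vertices with top in $T^t$. We partition each $V_t$ separately.

Write $B(t)$ as a union of at most $q$ cliques. Assign each vertex of $V_t$ that lies in or has a neighbor in $B(t)$ to one of these cliques that contains it or a neighbor. This forms at most $q$ clusters, each within distance $2$ of any vertex of its clique. Let $W_t$ be the rest of $V_t$.

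Every nonempty bag $B(s)$ with $s\in T^t$ intersects $B(t)$. So one of the cliques covering $B(s)$ contains a vertex of $B(t)$, and that clique is disjoint from $W_t$. Therefore the subtrees $T_v\cap T^t$, for $v\in W_t$, form a $(q-1)$-clique decomposition of $G[W_t]$. (Adjacent vertices still share the top of one of them.) Partition $W_t$ by induction. Each bag in $T^t$ now meets at most $q+f(q-1)$ clusters of $V_t$.

It remains to consider the vertices $v\in B(s)\setminus V_t$, for $s\in T^t$. The subtree $T_v$ of such a vertex contains $t$ and its parent $p$. Say $p\in T^{t'}$. Since $t$ is marked, $B(t)\cap B(t')=\emptyset$, so $T_v$ does not contain $t'$. Thus $\mathrm{top}(v)$ lies between $t'$ and $p$, and $v\in B(p)\cap V_{t'}$. By the previous paragraph applied to $t'$, these vertices lie in at most $q+f(q-1)$ further clusters.
\end{proof}

\begin{center}
{\bf Construction for Fat Objects}
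\end{center}
\begin{enumerate}
\item Apply Lemma~\ref{lem:cluster}. Add to $\GG$ a path of at most $2$ edges from each vertex to the center of the ball associated with its cluster.
\item For each vertex $v$, and each cluster that meets $B(\mathrm{top}(v))$ and contains a neighbor of $v$, add to $\GG$ one edge from $v$ into that cluster.
\end{enumerate}

\paragraph*{Hop stretch.}
Consider an edge $uv$ with $u\in B(\mathrm{top}(v))$. Step~2 joins $v$ to some $u'$ in the cluster of $u$, and step~1 joins $u'$ to $u$ in at most $4$ hops.

\paragraph*{Sparsity.}
Each vertex adds at most $2+f(q)\le2^{q+2}$ edges.

\begin{theorem}\label{thm:fat}
Every intersection graph of $n$ $c$-fat objects in $\R^d$ has a $5$-hop spanner of size $O_{d,c}(n)$.
\end{theorem}

\section{Open Questions}

What is the least hop stretch that permits linear size? Two hops are not enough even for squares~\cite{CT}, so the answer is between $3$ and $17$ for string graphs, and between $3$ and $5$ for fat objects.

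The constant in Theorem~\ref{thm:fat} is exponential in $c$. We do not know whether it can be made polynomial in $c$ while keeping $5$ hops.

\end{document}
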